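\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\df}{\textbf}

\begin{document}

\title{The Subcritical Stable Allocation Percolates\\ in Every Dimension $d\geq2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let each point of a unit-intensity Poisson process on $\R^d$ claim a territory of volume $\alpha$, according to the stable marriage of Poisson and Lebesgue. For $\alpha<1$, part of space remains unclaimed. Freire, Popov and Vachkovskaia showed that the claimed set percolates for some $\alpha<1$ when $d$ is large, and left open the low-dimensional cases, in particular the plane. We prove this for every $d\geq 2$. In the plane we also prove that the unclaimed set has only bounded components when $\alpha$ is close to $1$. The proof uses block renormalization, as does an argument of Deijfen, Holroyd and Peres. Independence of blocks and numerical input are both replaced by an estimate that follows from positive association and conservation of volume.
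\end{abstract}

\section{Introduction}\label{intro}

Let $\Xi$ be a Poisson process of intensity $1$ on $\R^d$, where $d\geq2$. Its points are called \df{centers}. Imagine that a ball grows at unit speed around every center, and that each center collects the previously uncollected locations swept by its ball until it holds volume $\alpha$. This is the stable marriage of Poisson and Lebesgue, introduced by Hoffman, Holroyd and Peres \cite{HHP} as a continuum version of Gale--Shapley matching \cite{GS}. When $\alpha<1$ the centers collect a fraction $\alpha$ of space. Our question is whether they can collect an unbounded connected set without collecting everything.

We begin with the formal definitions. We write $B(x,t)$ for an open Euclidean ball, $\vol$ for Lebesgue measure, and $|\cdot|$ for both Euclidean norm and cardinality.

\subsubsection*{Stable allocation}

An \df{allocation} with \df{appetite} $\alpha$ assigns disjoint measurable territories, each of volume at most $\alpha$, to the centers. A location is \df{claimed} if it lies in a territory, and a center is \df{sated} if its territory has volume $\alpha$. A location $z$ and a center $x$ form an unstable pair if both of the following hold:
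\begin{itemize}
\item $z$ is unclaimed, or is closer to $x$ than to its own center;
\item $x$ is unsated, or owns a location farther from $x$ than $z$ is.
\end{itemize}
The allocation is \df{stable} if, after a null set of locations is discarded, no such pair exists. Almost surely a stable allocation exists and is unique up to null sets \cite{HHP}.

\subsubsection*{The claimed set}

Let $\mathcal C$ be the closure of the set of claimed locations in the stable allocation, and put
\[
\alpha_p(d)=\inf\{\alpha:\ \mathcal C\text{ a.s.\ has an unbounded connected component}\}.
\]
At $\alpha=1$ almost every location is claimed \cite{HHP}, so $\alpha_p(d)\leq1$. Freire, Popov and Vachkovskaia \cite{FPV} proved that $\alpha_p(d)>0$ for all $d\geq2$, and that $\alpha_p(d)<1$ for sufficiently large $d$. They left the second inequality open in low dimensions. A version with random appetites is studied in \cite{DP}.

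The high-dimensional result uses the fact that $\mathcal C$ contains a ball of volume $\alpha$ around every center, and hence contains a Boolean model. The plane appears to be out of reach of this comparison: the critical area for Poisson discs is about $1.128$, according to the statistical bounds of \cite{BBW}. It also does not suffice that the unclaimed set has small density. Poisson lines thickened to unit width cut the plane into bounded pieces, however low their intensity.

\subsection{Results}\label{results}

Our main result settles the problem in all dimensions.

\begin{theorem}\label{main}
For every $d\geq2$ there is $\alpha_0=\alpha_0(d)<1$ such that the following hold almost surely for each $\alpha\in(\alpha_0,1)$.
\begin{itemize}
\item[(i)] The set $\mathcal C$ has an unbounded component. In particular, $\alpha_p(d)<1$.
\item[(ii)] If $d=2$, every component of $\R^2\setminus\mathcal C$ is bounded.
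\end{itemize}
\end{theorem}

The allocation has long-range dependence, and we will not need any estimate of its range. The next result serves in place of independence.

\begin{prop}\label{deficit}
Let $\alpha\leq1$ and $b,h>0$, with $(1-\alpha)b^d\leq h/4$. For any finite set $A$ of cells of a cubic grid of side $b$,
\[
\PP\bigl(\text{each cell of $A$ contains unclaimed volume at least $h$}\bigr)
\leq\exp\Bigl(-\frac{h^2}{64\,b^d}\,|A|\Bigr).
\]
\end{prop}

So for $\alpha$ near $1$, cells with unclaimed volume much larger than $b^{d/2}$ are rare. A barrier across a cell should have volume of order at least $b^{d-1}$. This suggests Theorem~\ref{main} for $d\geq3$, and shows that $d=2$ is borderline. Two difficulties remain. A barrier might be so thin that it has almost no volume, and in the plane we must gain a large factor over $b$.

\paragraph{From a finite window to percolation.}
Deijfen, Holroyd and Peres \cite{DHP} reduced percolation of a stable multi-matching on the line to a statement about a bounded interval. They show that a gap between large pieces is bridged whatever happens outside a finite window. They then pass through a geometric sequence of scales, tolerating a few bad blocks at each step. Loose analogues of these two steps are Proposition~\ref{link} and Lemma~\ref{scales}. In \cite{DHP} the blocks are independent and the initial estimate comes from simulation. Here Proposition~\ref{deficit} does both jobs, so the result is unconditional.

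Several ideas are borrowed. Comparing $b^{d/2}$ with $b^{d-1}$ is the Imry--Ma argument, versions of which are used for matchings in \cite{HPPS}. The proof of Proposition~\ref{deficit} spreads copies of an event over space, as in the chessboard estimates of \cite{FILS}, with positive association replacing reflection positivity. The planar gain uses the principle of Aizenman and Burchard \cite{AB} that curves with few straight runs have superlinear length. That principle resolves a similar borderline for the planar random field Ising model in \cite{DX,AHP}.

Section~\ref{prel} contains preliminaries. In Section~\ref{proofs} we prove Proposition~\ref{deficit} and reduce Theorem~\ref{main} to a lattice problem. That problem is solved for $d\geq3$ in Section~\ref{high} and for $d=2$ in Section~\ref{plane}. Section~\ref{open} lists some remaining questions.

\section{Preliminaries}\label{prel}

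We first describe the allocation by radii. The construction and its monotonicity are essentially those of \cite{HHP}. We include the argument to fix the form we need.

Given $f:\Xi\to[0,\infty]$ and $x\in\Xi$, set
\[
a_x^f(t)=\vol\bigl\{z\in B(x,t):\ \text{no $y\in\Xi$ has }|z-y|<\min(|z-x|,f(y))\bigr\}.
\]
This is continuous and nondecreasing in $t$, and nonincreasing in $f$ and in $\Xi$. Let $f_0\equiv\infty$ and $f_{n+1}(x)=\sup\{t:a_x^{f_n}(t)\leq\alpha\}$. By induction, $f_n(x)$ decreases in $n$ and increases when centers are added. Write $R_x$ for the limit, and define
\[
a_x=a_x^R,\qquad B_x=B(x,R_x),\qquad \Omega=\bigcup_{x\in\Xi}B_x .
\]

\begin{lemma}\label{radii}
Assigning each $z\in\Omega$ to the nearest center $x$ with $z\in B_x$ gives the stable allocation. The territory of $x$ has volume $\min(\alpha,a_x(t))$ inside $B(x,t)$, and $\vol B_x\geq\alpha$. Adding centers increases $R_x$ and decreases $a_x$.
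\end{lemma}

\begin{proof}
Spheres and ties are null sets. Hence $a_x^{f_n}\uparrow a_x$, and therefore $R_x=\sup\{t:a_x(t)\leq\alpha\}$. The statements about volumes follow, and monotonicity passes to the limit. Suppose $z$ is unclaimed or closer to $x$ than to its own center. Then $R_x\leq|z-x|$, so $x$ is sated and its whole territory is closer to $x$ than $z$ is. Thus the allocation is stable.
\end{proof}

In particular $\Omega\subset\mathcal C$, and it suffices to prove Theorem~\ref{main} with $\Omega$ in place of $\mathcal C$. This is trivial if some radius is infinite, so in geometric arguments we take all radii to be finite.

For $0<t<\infty$ let $\Omega_t=\bigcup_xB(x,\min(R_x,t))$. This is the set of locations allocated within distance $t$. The \df{charge} of a bounded Borel set $D$ at time $t$ is its remaining appetite minus its remaining volume:
\[
Q_t(D)=\sum_{x\in\Xi\cap D}(\alpha-a_x(t))^+-\vol(D\setminus\Omega_t).
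\]

\begin{lemma}\label{charge}
The charge is additive in $D$ and increasing in $\Xi$, and $\E Q_t(D)=(\alpha-1)\vol D$. For a cube $\Lambda$ of side $L\geq t$,
\begin{equation}\label{conserve}
\bigl|Q_t(\Lambda)-(\alpha|\Xi\cap\Lambda|-\vol\Lambda)\bigr|\leq C\,tL^{d-1},
\end{equation}
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Additivity is clear, and monotonicity follows from Lemma~\ref{radii}. A location allocated within distance $t$ contributes to the difference in \eqref{conserve} only if exactly one of it and its center lies in $\Lambda$. Such a location is within distance $t$ of $\partial\Lambda$, which gives the bound. By stationarity $\E Q_t$ is a multiple of Lebesgue measure, and \eqref{conserve} identifies the multiple.
\end{proof}

Next come some lattice facts. Sites of $\Z^d$ are adjacent if their Euclidean distance is $1$, and $*$-adjacent if their $\ell^\infty$-distance is $1$. Paths and connectivity refer to adjacency unless a $*$ is shown. We use four standard results; see \cite{K,T} for (L2) and (L4).
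\begin{itemize}
\item[(L1)] At most $C_d^n$ $*$-connected sets of size $n$ contain a given site.
\item[(L2)] If $H$ is finite and connected, the sites of the infinite component of $\Z^d\setminus H$ that are adjacent to $H$ form a $*$-connected set.
\item[(L3)] There is $c_0=c_0(d)>0$ such that, if a $2\ell\times\ell\times\dots\times\ell$ box is split into two sets of at least $\ell^d/2$ sites each, then each set has at least $c_0\ell^{d-1}$ sites adjacent to the other.
\item[(L4)] In a colouring of $\Z^2$ by open and closed sites with no infinite closed $*$-path, every finite set is surrounded by an open circuit.
\end{itemize}

Call a random set $X\subset\Z^d$ \df{$p$-sparse} if $\PP(A\subset X)\leq p^{|A|}$ for every finite $A$.

\begin{lemma}\label{sparse}
\begin{itemize}
\item[(i)] A union of two $p$-sparse sets is $2\sqrt p$-sparse.
\item[(ii)] Suppose that the events $\{v\in X\}$ have probability at most $p$, and are independent for any family of sites at mutual $\ell^\infty$-distance at least $k$. Then $X$ is $p^{1/k^d}$-sparse.
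\item[(iii)] There is $p_*>0$ such that a $p_*$-sparse subset of $\Z^2$ a.s.\ contains no infinite $*$-connected set, and only finitely many $*$-connected sets that meet both closed halves of the first axis.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), one of the two sets contains at least half of $A$, and we sum over subsets of $A$. For (ii), restrict to the largest part of $A$ lying in one residue class modulo $k$. For (iii), a set of size $n$ that meets both half-axes contains a site $(i,0)$ with $|i|\leq n$. Apply (L1) with $p_*=1/(2C_2)$.
\end{proof}

The last preliminary says that boundedly many balls of bounded radius cannot leave a barrier of arbitrarily small volume.

\begin{lemma}\label{small}
Given positive $\eta,r,\rho,S,M$, there is $c>0$ with the following property. Let $V$ be an open convex set that contains a ball of radius $\eta$ and lies in a ball of radius $8\rho$. Suppose that at most $M$ open balls, with radii in $[r,S]$, cover all but volume $c$ of $V$. Then some subfamily of these balls, each meeting $V$, has connected union and covers all but volume $\frac13\vol B(0,\eta)$ of $V$.
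\end{lemma}

\begin{proof}
Otherwise take counterexamples with $c\to0$, and discard the balls that miss $V$. After translating and passing to a subsequence, the number of balls is constant, the balls converge, and the closures of the sets $V$ converge to a convex body with nonempty interior $V_\infty$. The limit balls cover almost all of $V_\infty$.

An uncovered point of $V_\infty$ must lie on at least two distinct limit spheres, since otherwise there would be positive uncovered volume near it. The uncovered points therefore lie in a finite union of points and $(d-2)$-dimensional spheres. Such a set does not disconnect $V_\infty$. Hence the limit balls that meet $V_\infty$ have connected union.

Intersections between open balls, and between these balls and $V_\infty$, persist far along the subsequence. The corresponding balls there cover all but $o(1)$ of $V$, which is a contradiction.
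\end{proof}

We fix such a subfamily for each $V$ and call it the \df{principal family} of $V$. Two consequences will be used repeatedly. A set containing a ball of radius $\eta$ in $V$ meets the principal family. Also, if $V\cap V'$ contains a ball of radius $\eta$, then the principal families of $V$ and $V'$ meet.

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition \ref{deficit}]
Let $E$ be the event in question, with $A$ nonempty. It is decreasing in $\Xi$. Fix $t>b\sqrt d$. If a cell contains a point $z\notin\Omega$, then every center $x$ in that cell has $R_x\leq|z-x|<t$, and so has no remaining appetite at time $t$. Hence on $E$ each cell of $A$ has charge at most $-h$.

Let $\Lambda$ be a cube made of $n^d$ cells, where $n\to\infty$. Choose grid translates $A_1,\dots,A_m$ of $A$ inside $\Lambda$, each having at least half of its cells outside the earlier ones, until no further choice is possible. Let $G$ be their union, and $|G|$ its number of cells. Then
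\[
m\leq 2n^d/|A|,\qquad |G|\geq(\tfrac12-o(1))n^d.
\]
To see the second bound, note that each of the $(1-o(1))n^d$ translates of $A$ in $\Lambda$ has more than half of its cells in $G$, while each cell lies in at most $|A|$ translates.

Let $E_i$ be the translate of $E$ corresponding to $A_i$, and let $\theta>0$. The Harris--FKG inequality \cite[Theorem 20.4]{LP} states that bounded decreasing functions of a Poisson process are positively correlated. Together with Jensen's inequality and Lemma~\ref{charge}, it gives
\[
\E\Bigl[e^{-\theta Q_t(\Lambda\setminus G)}\prod_{i=1}^m\mathbf 1_{E_i}\Bigr]
\geq\PP(E)^m\,\E e^{-\theta Q_t(\Lambda\setminus G)}\geq\PP(E)^m .
\]
On $\bigcap_iE_i$ we have $Q_t(G)\leq-h|G|$, so the left side is at most $e^{-\theta h|G|}\,\E e^{-\theta Q_t(\Lambda)}$. By \eqref{conserve} and the inequality $e^{-s}\leq1-s+s^2/2$ for $s\geq0$,
\[
\log\E e^{-\theta Q_t(\Lambda)}
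=n^db^d(e^{-\theta\alpha}-1+\theta)+o(n^d)
\leq n^db^d\bigl(\theta(1-\alpha)+\tfrac12\theta^2\bigr)+o(n^d).
\]
Take $\theta=h/(4b^d)$ and use $(1-\alpha)b^d\leq h/4$. We obtain
\[
\PP(E)^{2n^d/|A|}\leq\PP(E)^m\leq\exp\Bigl(-n^d\frac{h^2}{32b^d}+o(n^d)\Bigr),
\]
and the result follows on letting $n\to\infty$.
\end{proof}

We now pass to the lattice. From here on $\alpha\in[\frac12,1)$. Let $r$ be the radius of a ball of volume $\frac12$, so that every $R_x\geq r$, and let $\eta=r/100$. We use constants $\rho,S,M,c$, chosen in that order and depending only on $d$.

A ball $B_x$ is \df{large} if $R_x\geq S$, and \df{small} otherwise. Let $F$ be the union of the large balls. For $v\in\Z^d$ put $z_v=\rho v$ and $W_v=B(z_v,8\rho)$. Call $v$ \df{regular} if
\begin{itemize}
\item[(R1)] every segment of length $\sqrt{\eta\rho}$ in $W_v$ passes within distance $r/2$ of a center;
\item[(R2)] at most $M$ centers lie within distance $S$ of $W_v$.
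\end{itemize}
Call $v$ \df{open} if it is regular and $\vol(W_v\setminus\Omega)<c$, and \df{closed} otherwise.

Let $p_0=p_0(d)>0$ be a small constant, to be specified in Sections~\ref{high} and~\ref{plane}. We arrange that
\begin{equation}\label{irregular}
\text{the irregular sites form a $p_0$-sparse set.}
\end{equation}
Rounding the endpoints of segments to a fine grid shows that (R1) fails with probability at most $C\rho^{2d}e^{-\sqrt\rho/C}$. Its range of dependence in $\Z^d$ is bounded uniformly in large $\rho$. So by Lemma~\ref{sparse}(ii), the failures of (R1) are $(p_0/2)^2$-sparse for large $\rho$. Fix such a $\rho$, with $\rho\geq r$.

Next fix $S$ so much larger than $\rho$ that the approximations in the proof of Proposition~\ref{link} hold. Then choose $M$ so that the failures of (R2) are also $(p_0/2)^2$-sparse. Lemma~\ref{sparse}(i) gives \eqref{irregular}. Finally take $c$ from Lemma~\ref{small}.

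If $v$ is open, then every open convex $V\subset W_v\setminus F$ containing a ball of radius $\eta$ has a principal family of small balls. We give each open site $v$ an \df{anchor}. If $B(z_v,\rho)$ meets $F$, the anchor is a large ball meeting $B(z_v,\rho)$. Otherwise it is a member of the principal family of $B(z_v,\rho)$.

The next statement is deterministic. It makes no assumption on the centers far from the window or on their radii.

\begin{prop}\label{link}
The anchors of adjacent open sites $v,w$ are joined by a chain of balls $B_x$, all meeting $W_v$, in which consecutive balls intersect.
\end{prop}

\begin{proof}
Take $z_v=0$, write $W=W_v$, and call two balls \emph{linked} if they are joined by such a chain. By (R1), every segment of length $\sqrt{\eta\rho}$ in $W$ contains a point $y$ such that $B(y,r/2)$ lies in a single ball $B_x$.

\medskip\noindent\emph{Step 1: all large balls meeting $B(0,4\rho)$ are linked.}
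Suppose that two of them, $B$ and $B'$, are not. Then every large ball $B_x$ meeting $W$ is disjoint from $B$ or from $B'$, so it does not contain $W$. Thus $h_x:=R_x-|x|$ satisfies $|h_x|\leq8\rho$.

Write $n_x=x/|x|$. If two such balls $B_x,B_{x'}$ are disjoint, then $|x-x'|\geq|x|+|x'|-16\rho$. Since
\[
|x||x'|\,|n_x+n_{x'}|^2=(|x|+|x'|)^2-|x-x'|^2,
\]
this gives $|n_x+n_{x'}|^2=O(\rho/S)$. Let $e$ be the direction of the center of $B'$. It follows that each $n_x$ is within $O(\sqrt{\rho/S})$ of $-e$ or of $e$. Call $B_x$ \emph{lower} or \emph{upper} accordingly. Two balls of the same kind cannot be disjoint. Since $B$ is lower and $B'$ is upper, no lower ball is linked to an upper one.

For $y\in W$ we have $|y-x|=|x|-y\cdot n_x+O(\rho^2/S)$. Hence, for $S$ large, a lower ball satisfies
\[
W\cap\{y\cdot e<h_x-\eta\}\subset W\cap B_x\subset\{y\cdot e<h_x+\eta\},
\]
and an upper ball satisfies the same with $-e$ in place of $e$. Let $a$ be the supremum of $h_x$ over lower balls, and $b$ the infimum of $-h_x$ over upper balls. Then $a>-4\rho$ and $b<4\rho$. Also $a\leq b+2\eta$, since otherwise a lower and an upper ball would meet on the axis $\R e$.

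Apply (R1) to a segment centered at $ae$ and perpendicular to $e$. We obtain a point $y$ with $y\cdot e=a$, and a ball $B_x\supset B(y,50\eta)$. This ball contains $y-3\eta e$, so it meets a lower ball. If $b-a\leq10\eta$, it also contains $y+(b-a+3\eta)e$, and so meets an upper ball. This is a contradiction.

If $b-a>10\eta$, consider the convex set
\[
V=\{y'\in W:\ a+\eta<y'\cdot e<b-\eta\},
\]
which is disjoint from $F$. We have $B(y+3\eta e,\eta)\subset V\cap B_x$, so the lower balls are linked to the principal family of $V$. By symmetry so are the upper balls. This is again a contradiction.

\medskip\noindent\emph{Step 2: the anchors.}
If $B(0,2\rho)$ is disjoint from $F$, then its principal family meets those of $B(z_v,\rho)$ and $B(z_w,\rho)$, and we are done. Otherwise, let $z$ be $z_v$ or $z_w$, and let $\delta=\operatorname{dist}(z,F)<3\rho$. By Step 1, it suffices to link the anchor at $z$ to a large ball meeting $B(0,4\rho)$. If $\delta<\rho$, the anchor is such a ball.

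Suppose that $\delta\geq\rho$. The ball $V=B(z,\delta)$ is disjoint from $F$, and its principal family meets that of $B(z,\rho)$. Choose a large ball $B$ at distance less than $\min(\delta+\eta,3\rho)$ from $z$, and let $e$ be the unit vector from $z$ towards its center. Consider a segment of length $\sqrt{\eta\rho}$ centered at $z+\delta e$ and perpendicular to $e$. Both $V$ and $B$ have radius at least $\rho$, so every point of the segment is within $\eta$ of $V$ and within $2\eta$ of $B$. The ball supplied by (R1) therefore meets $B$ and contains a ball of radius $\eta$ in $V$. It links $B$ to the principal family of $V$, and hence to the anchor.
\end{proof}

Thus an infinite connected set of open sites yields an unbounded component of $\Omega$. It remains to restate Proposition~\ref{deficit} in lattice terms. For an integer $\ell\geq1$, the \df{$\ell$-boxes} are the sets $\ell v+[0,\ell)^d$, and we identify them with their indices $v\in\Z^d$. An $\ell$-box is \df{$N$-crowded} if at least $N$ closed regular sites lie within $\ell^\infty$-distance $10\ell$ of it.

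\begin{corr}\label{crowded}
There is $c_1=c_1(d)>0$ such that, for any $\ell\geq1$ and $N>0$, the set of $N$-crowded $\ell$-boxes is $\exp(-c_1N^2/\ell^d)$-sparse for all $\alpha$ sufficiently close to $1$.
\end{corr}

\begin{proof}
The window of a closed regular site contains unclaimed volume at least $c$, and each location lies in at most $17^d$ windows. So if the box with index $v$ is $N$-crowded, then the cube $\rho\ell(v+[-20,20)^d)$ contains unclaimed volume at least $h=17^{-d}cN$. For $v$ in one residue class modulo $40$, these cubes are cells of a grid of side $b=40\rho\ell$. Any finite set of boxes has at least a fraction $40^{-d}$ of its members in one class. Apply Proposition~\ref{deficit} to these members, taking $\alpha$ so close to $1$ that $(1-\alpha)b^d\leq h/4$.
\end{proof}

We also record what happens when the open sites fail to percolate.

\begin{lemma}\label{contour}
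Suppose that all connected sets of open sites are finite. Then for each $n$ there is a finite set $H\supset[-n,n]^d\cap\Z^d$ such that the set $\Sigma$ of sites outside $H$ and adjacent to $H$ is $*$-connected and consists of closed sites.
\end{lemma}

\begin{proof}
Take the union of the cube with all open components that meet it or are adjacent to it. Let $H$ be the complement of the infinite component of the complement of this union, and apply (L2).
\end{proof}

\section{Percolation for $d\geq3$}\label{high}

For an $\ell$-box $B$, let $B^+$ be the set of sites in the concentric box of side $3\ell$. Let $\partial B^+$ be the set of sites of $B^+$ adjacent to its complement. With $c_0$ as in (L3), put
\[
\varepsilon=\tfrac12\bigl(1+2d\,3^{d-1}/c_0\bigr)^{-1},
\]
and choose $p_0$ so that $2C_dp_0^{\varepsilon}\leq\frac12$. Call $B$ \df{faulty} if some $*$-connected set $\Gamma$ with $\partial B^+\subset\Gamma\subset B^+$ contains at least $\varepsilon|\Gamma|$ irregular sites.

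\begin{proof}[Proof of Theorem \ref{main} for $d\geq3$]
By (L1) and \eqref{irregular}, a box is faulty with probability at most $\sum_{m\geq\ell^{d-1}}2^{-m}$. For large $\ell$, these events are independent for boxes whose indices are at mutual $\ell^\infty$-distance at least $5$. By Corollary~\ref{crowded}, for $\alpha$ near $1$ the $\frac12c_0\ell^{d-1}$-crowded boxes are $\exp(-c_1c_0^2\ell^{d-2}/4)$-sparse.

Since $d\geq3$, Lemma~\ref{sparse} lets us fix $\ell$, and then $\alpha_0<1$, so that the set $X$ of boxes that are faulty or $\frac12c_0\ell^{d-1}$-crowded is $p_*$-sparse for all $\alpha\in(\alpha_0,1)$.

Suppose that all open components are finite. Take $H$ and $\Sigma$ from Lemma~\ref{contour}, with $n>3\ell$. Call a box \emph{inner} if at least half of its sites are in $H$. Consider the plane of boxes with indices in $\Z^2\times\{0\}^{d-2}$, and apply (L2) in this plane to the component of inner boxes containing the origin. We obtain a $*$-connected set $\Sigma'$ of non-inner boxes, each adjacent to an inner box. It meets both halves of the first axis, and its size tends to infinity with $n$.

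Let $B\in\Sigma'$. By (L3), $|\Sigma\cap B^+|\geq c_0\ell^{d-1}$. Since $\Sigma$ is $*$-connected and is not contained in $B^+$, the set $\Gamma=(\Sigma\cap B^+)\cup\partial B^+$ is $*$-connected. As $|\partial B^+|\leq2d(3\ell)^{d-1}$, we have $\varepsilon|\Gamma|\leq\frac12|\Sigma\cap B^+|$. So either $B$ is faulty, or at least half of the sites of $\Sigma\cap B^+$ are regular, in which case $B$ is $\frac12c_0\ell^{d-1}$-crowded.

Hence $\Sigma'\subset X$ for all large $n$. By Lemma~\ref{sparse}(iii), this has probability zero. So the open sites percolate almost surely, and Proposition~\ref{link} completes the proof.
\end{proof}

\section{Percolation for $d=2$}\label{plane}

A closed path across an $\ell$-box need only have of order $\ell$ sites. For such a path, Corollary~\ref{crowded} gives a small constant cost per box. This cannot beat the entropy of all paths, but it does beat the entropy of nearly straight ones. We will deduce that closed paths lengthen by a fixed factor at each scale, until the cost beats the full entropy.

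Take $p_0=16^{-4}$ and $c_2=c_1/2048$. Choose the following constants in order:
\begin{itemize}
\item an integer $J\geq2$ with $(98J^2)^{2/J}\leq e^{c_2/2}$, and $\kappa=1/(28J^2)$;
\item $p>0$ with $50^2p^{\kappa/4}\leq e^{-1}$ and $2\sqrt p\leq p_*$;
\item an integer $K\geq\max(10J,1/\kappa)$ so large that
\[
\beta:=2K^3e^{-\min(1,c_2/2)K}\quad\text{satisfies}\quad4\sqrt\beta\leq p^{25};
\]
\item a large even integer $\ell_0\geq2/\kappa$.
\end{itemize}
Set $\ell_k=K^k\ell_0$ and $\mu_k=\frac14(1+\kappa)^k$.

A \df{$k$-crossing} is a self-avoiding $*$-path of closed sites, stopped at its first site at Euclidean distance at least $\ell_k$ from its start. Its \df{weight} is the number of regular sites on it, not counting the last site. An $\ell_k$-box is \df{cheap} if some $k$-crossing of weight less than $\mu_k\ell_k$ starts in it.

\begin{lemma}\label{scales}
For each $k\geq0$, the cheap $\ell_k$-boxes form a $p$-sparse set for all $\alpha$ sufficiently close to $1$.
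\end{lemma}

\begin{proof}
A $0$-crossing has at least $\ell_0/\sqrt2$ steps. If its weight is less than $\ell_0/4$, then at least half of its first $\ell_0/2$ sites are irregular. By \eqref{irregular}, a self-avoiding $*$-path with this last property starts in a given box with probability at most $\ell_0^2(16\sqrt{p_0})^{\ell_0/2}$. For large $\ell_0$, these events are independent for boxes whose indices are at mutual $\ell^\infty$-distance at least $5$. Lemma~\ref{sparse}(ii) gives the case $k=0$.

Now assume the claim for $k$, and write $\ell=\ell_k$ and $\ell'=(1+\kappa)\ell$. Take $\alpha$ close enough to $1$ that, in addition, the $(\ell/4)$-crowded $\ell$-boxes are $e^{-c_1/16}$-sparse. We will associate to each cheap $\ell_{k+1}$-box a \emph{witness}, which is a set of $\ell$-boxes of one of two types.

Let $\gamma$ be a $(k+1)$-crossing of weight less than $\mu_{k+1}\ell_{k+1}$, from $y_0$ to $y_*$. As long as $|y_*-y_i|\geq\ell$, let $y_{i+1}$ be the successor on $\gamma$ of the last site of $\gamma$ at distance less than $\ell$ from $y_i$. This produces $y_0,\dots,y_n$ with
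\begin{equation}\label{chain}
|y_{i+1}-y_i|\leq\ell',\qquad|y_j-y_i|\geq\ell\ \ (j\neq i),\qquad|y_n-y_0|\geq(K-1)\ell .
\end{equation}
For $i<n$, the part of $\gamma$ from $y_i$ to $y_{i+1}$ begins with a $k$-crossing $\gamma_i$. The weights of the $\gamma_i$ sum to at most the weight of $\gamma$. Call $i$ cheap if $y_i$ lies in a cheap $\ell$-box. Then fewer than $(1+\kappa)K$ indices $i<n$ are not cheap.

\medskip\noindent\emph{Type 1: at least $\kappa K$ indices $i<\min(n,2K)$ are cheap.}
The witness is the set of boxes containing the corresponding $y_i$. By \eqref{chain}, a box contains at most $4$ of the $y_i$, so the witness consists of at least $\kappa K/4$ cheap boxes.

To specify it, we choose $\min(n,2K)$, the box of $y_0$ (in $K^2$ ways), each subsequent box (in at most $25$ ways), and the set of cheap indices. There are at most $2K^3\,50^{2K}$ possibilities. Hence, summing over the possible witnesses $A$ for a given $\ell_{k+1}$-box,
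\begin{equation}\label{type1}
\sum_Ap^{|A|}\leq2K^3\,50^{2K}p^{\kappa K/4}\leq\beta .
\end{equation}

\noindent\emph{Type 2: the remaining case.}
Now $\min(n,2K)<(1+2\kappa)K$. So $n<(1+2\kappa)K$, and fewer than $\kappa K$ indices are cheap. Also $n\geq0.9K$ by \eqref{chain}. Divide the steps into $m=\lfloor n/J\rfloor$ consecutive \emph{runs} of $J$ steps, ignoring the remainder. Then $0.8K/J\leq m\leq2K/J$.

The \emph{slack} of a run with endpoints $a,a'$ is $J\ell'-|a-a'|\geq0$. The total slack is at most
\[
n\ell'-|y_n-y_0|\leq6\kappa K\ell .
\]
Call a run \emph{straight} if its slack is at most $\ell/J$ and none of its steps starts at a cheap index. At most $6\kappa KJ+\kappa K\leq K/(4J)$ runs are not straight, so at least $K/(2J)$ are straight.

Consider a straight run from $a$ to $a'$. Let $y$ be its $i$th point, where $0\leq i<J$, and put $s=i/J$. Since $|y-a|\leq sJ\ell'$ and $|y-a'|\leq(1-s)J\ell'$,
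\begin{align*}
|y-(1-s)a-sa'|^2&=(1-s)|y-a|^2+s|y-a'|^2-s(1-s)|a-a'|^2\\
&\leq s(1-s)\bigl(J^2\ell'^2-|a-a'|^2\bigr)\leq\tfrac12\ell\ell'\leq\ell^2 .
\end{align*}
Let $\hat a,\hat a'$ be the midpoints of the $\ell$-boxes containing $a,a'$, and let $B$ be the $\ell$-box containing $(1-s)\hat a+s\hat a'$. Then $y$ is within $\ell^\infty$-distance $3\ell/2$ of $B$. The $k$-crossing that starts at $y$ has weight at least $\mu_k\ell\geq\ell/4$, so $B$ is $(\ell/4)$-crowded.

The witness is the set of all boxes $B$ obtained in this way. They come from at least $K/2$ points $y$. By the separation in \eqref{chain}, each box comes from at most $64$ points. So the witness has at least $K/128$ members.

The witness is determined by $m$, the boxes of $y_0,y_J,\dots,y_{mJ}$, and the set of straight runs. Each of these boxes after the first has at most $49J^2$ possibilities. Summing over the possible witnesses $A$ gives
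\begin{equation}\label{type2}
\sum_Ae^{-c_1|A|/16}\leq2K^3(98J^2)^{2K/J}e^{-c_2K}\leq\beta .
\end{equation}

\noindent\emph{The product bound.}
Let $\mathcal A$ be a nonempty finite set of $\ell_{k+1}$-boxes. Choose $\mathcal A'\subset\mathcal A$, within one residue class modulo $5$, of size $n'\geq|\mathcal A|/25$. A witness lies at $\ell^\infty$-distance less than $2\ell_{k+1}$ from its box, so witnesses for distinct members of $\mathcal A'$ are disjoint.

If all members of $\mathcal A'$ are cheap, then at least half of them have witnesses of the same type. Sum over the type, over this subset, and over the witnesses. Apply sparseness to the union of the witnesses, and use \eqref{type1} or \eqref{type2}. This gives
\[
\PP(\text{all boxes of $\mathcal A$ are cheap})\leq2\cdot2^{n'}\beta^{n'/2}\leq(4\sqrt\beta)^{n'}\leq p^{|\mathcal A|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $d=2$]
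Fix $k$ so large that $\exp(-c_1\mu_k^2)\leq p$. By Lemma~\ref{scales}, Corollary~\ref{crowded} and Lemma~\ref{sparse}(i), there is $\alpha_0<1$ such that the set $X$ of $\ell_k$-boxes that are cheap or $\mu_k\ell_k$-crowded is $p_*$-sparse for all $\alpha\in(\alpha_0,1)$. Every box in which a $k$-crossing starts belongs to $X$.

Let $\Sigma$ be a $*$-connected set of closed sites with diameter greater than $2\ell_k$. Each of its sites starts a $k$-crossing, so the boxes that meet $\Sigma$ form a $*$-connected subset of $X$. By Lemma~\ref{sparse}(iii), almost surely no such $\Sigma$ is infinite, and none surrounds $[-n,n]^2$ when $n$ is large. By Lemma~\ref{contour} the open sites percolate, and Proposition~\ref{link} gives (i).

For (ii), we first claim that almost surely
\begin{equation}\label{sublinear}
\sup\{R_x:\ B_x\cap B(0,n)\neq\emptyset\}=o(n).
\end{equation}
Lemma~\ref{charge} gives $\PP(0\notin\Omega_t)\geq1-\alpha$ for every $t$, so $\R^2\setminus\Omega$ has positive density. Fix $\varepsilon\in(0,\frac12)$. By the ergodic theorem, for all large $n$, every ball of radius $\varepsilon n$ in $B(0,2n)$ meets $\R^2\setminus\Omega$. A ball $B_x$ of radius at least $\varepsilon n$ that meets $B(0,n)$ would contain such a ball. This proves \eqref{sublinear}.

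There is no infinite closed $*$-path, so by (L4) open circuits surround arbitrarily large squares. Let $v,w$ be consecutive sites of such a circuit, far from the origin. By \eqref{sublinear}, the chain of balls in Proposition~\ref{link} lies in $B(z_v,|z_v|/2)$. Concatenating paths through these chains gives a loop in $\Omega$. This loop is homotopic to the rescaled circuit in the complement of a disc around the origin, and the disc can be made as large as we wish. Every component of $\R^2\setminus\Omega$ is therefore bounded, and so is every component of its subset $\R^2\setminus\mathcal C$.
\end{proof}

\section{Open problems}\label{open}

\subsubsection*{The unclaimed set in higher dimensions}

For $d\geq3$ our argument rules out large unclaimed barriers, but it says nothing about unclaimed curves. A curve across a cell of side $b$ might carry volume only of order $b$, far below the threshold $b^{d/2}$ of Proposition~\ref{deficit}. Is there a dimension in which the unclaimed set percolates for every $\alpha<1$?

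\subsubsection*{The planar threshold}

Lemma~\ref{small} is proved by compactness, so we obtain no explicit value of $\alpha_0$. It would be interesting to have a reasonable upper bound on $\alpha_p(2)$, and to know whether the unclaimed set stops percolating at exactly this appetite.

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and A. Burchard, H\"older regularity and dimension bounds for random curves, \emph{Duke Math. J.} \textbf{99} (1999), 419--453.

\bibitem{AHP} M. Aizenman, M. Harel and R. Peled, Exponential decay of correlations in the 2D random field Ising model, \emph{J. Stat. Phys.} \textbf{180} (2020), 304--331.

\bibitem{BBW} P. Balister, B. Bollob\'as and M. Walters, Continuum percolation with steps in the square or the disc, \emph{Random Structures Algorithms} \textbf{26} (2005), 392--403.

\bibitem{DHP} M. Deijfen, A. E. Holroyd and Y. Peres, Stable Poisson graphs in one dimension, \emph{Electron. J. Probab.} \textbf{16} (2011), 1238--1253.

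\bibitem{DP} D. A. D\'iaz Pach\'on, Percolation for the stable marriage of Poisson and Lebesgue with random appetites, \emph{Stochastics} \textbf{85} (2013), 252--261.

\bibitem{DX} J. Ding and J. Xia, Exponential decay of correlations in the two-dimensional random field Ising model, \emph{Invent. Math.} \textbf{224} (2021), 999--1045.

\bibitem{FPV} M. V. Freire, S. Popov and M. Vachkovskaia, Percolation for the stable marriage of Poisson and Lebesgue, \emph{Stochastic Process. Appl.} \textbf{117} (2007), 514--525.

\bibitem{FILS} J. Fr\"ohlich, R. Israel, E. H. Lieb and B. Simon, Phase transitions and reflection positivity I, \emph{Comm. Math. Phys.} \textbf{62} (1978), 1--34.

\bibitem{GS} D. Gale and L. S. Shapley, College admissions and the stability of marriage, \emph{Amer. Math. Monthly} \textbf{69} (1962), 9--15.

\bibitem{HHP} C. Hoffman, A. E. Holroyd and Y. Peres, A stable marriage of Poisson and Lebesgue, \emph{Ann. Probab.} \textbf{34} (2006), 1241--1272.

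\bibitem{HPPS} A. E. Holroyd, R. Pemantle, Y. Peres and O. Schramm, Poisson matching, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{45} (2009), 266--287.

\bibitem{K} H. Kesten, \emph{Percolation Theory for Mathematicians}, Birkh\"auser, 1982.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{T} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 475--480.

\end{thebibliography}

\end{document}
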